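\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\from}{\colon}
\DeclareMathOperator{\Ped}{Ped}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lin}{span}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Local $n$-cocycles without boundedness]
{On local $n$-cocycles of a C$^*$-algebra without the assumption of boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bounded local $n$-cocycles from a C$^*$-algebra $A$ into a Banach $A$-bimodule $X$ are known to be $n$-cocycles, and for $n=1$ boundedness is not needed. We show that, for $n\geq 2$, boundedness can be omitted for all $X$ if and only if no kernel of a character of the unitization of $A$ has a proper dense ideal. Every unital C$^*$-algebra without characters satisfies this condition. A von Neumann algebra satisfies it exactly when its abelian summand is finite-dimensional. For an arbitrary C$^*$-algebra, it is enough that the coboundary of the map be bounded. We also show that, for $n\geq 2$, the space of bounded $n$-cocycles is hyperreflexive if and only if $\Hc^{n+1}(A,X)$ is a Banach space.
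\end{abstract}

\maketitle

A linear map from an algebra into a bimodule is a local derivation if it agrees at each point with some derivation. The notion goes back to R.~V.~Kadison \cite{K} and to D.~R.~Larson and A.~R.~Sourour \cite{LS}. Kadison proved that bounded local derivations from a von Neumann algebra into a dual bimodule are derivations, and he proposed the study of local cocycles of higher degree. B.~E.~Johnson \cite{J} settled degree one: every local derivation from a C$^*$-algebra into a Banach bimodule, \emph{bounded or not}, is a derivation.

In higher degrees, E.~Samei \cite{Sa} proved that every \emph{bounded} local $n$-cocycle from a C$^*$-algebra $A$ into a Banach $A$-bimodule $X$ is an $n$-cocycle. The survey \cite{AKP} describes this theorem and the earlier work of Zhang and of Hou and Fu in degrees two and three. Samei and J.~Soltani Farsani \cite{SS1,SS2} later made the theorem quantitative. They estimated the coboundary of a bounded map by its local distance from the cocycles, and deduced that the bounded $n$-cocycles form a hyperreflexive space whenever $\Hc^{n+1}(A,X)$ is a Banach space. J.~Alaminos, J.~Extremera, M.~L.~C.~Godoy and A.~R.~Villena \cite{AEGV} improved the constants.

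This leaves the question of whether Johnson's theorem holds in full for $n\geq2$. Automatic continuity cannot provide the answer, because $n$-cocycles themselves may be unbounded. In this article we answer the question for every C$^*$-algebra. Call a character of the unitization $A^\sharp$ \emph{singular} if its kernel has a proper dense ideal. Our main result, Theorem \ref{T:main}, is the following dichotomy. \emph{If $A^\sharp$ has no singular character, then every local $n$-cocycle, of any degree and with values in any $A$-bimodule, is an $n$-cocycle. If $A^\sharp$ has a singular character, then this fails for every $n\geq3$ and every non-zero bimodule, and it fails for $n=2$ and every bimodule on which $A$ does not act by scalars.} No norm on the bimodule is involved. Thus boundedness is superfluous for unital simple C$^*$-algebras and for von Neumann algebras with finite-dimensional abelian summand, while it cannot be omitted for $C[0,1]$, $\ell^\infty$ or the compact operators. In the one remaining case, that of $n=2$ and a scalar bimodule, we show that the question is equivalent to zero-product balancedness in the sense of E.~Gardella and H.~Thiel \cite{GT}. We do not describe that property further.

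In Section \ref{S:hyperlocal}, we start from Samei's idea of viewing a local $n$-cocycle as an $n$-hyperlocal map on $A^\sharp$. We replace his induction by a single identity that requires no continuity. We also show that, for $n\geq 2$, coboundaries take arbitrary values at all but very special $n$-tuples.

In Section \ref{S:singular}, we study the linear span of the tensors $u\otimes v$ with $uv=0$. This is where singular characters enter. Section \ref{S:Cstar} contains the main theorem and its consequences for particular classes of C$^*$-algebras.

In the last section, we return to Banach bimodules. We extend the estimate of \cite{SS1,SS2} to unbounded maps. As a consequence, on \emph{any} C$^*$-algebra a local $n$-cocycle with bounded coboundary is an $n$-cocycle. We then prove the reverse estimate for bounded maps and $n\geq2$. It shows that the sufficient condition for hyperreflexivity found in \cite{SS1} is also necessary.

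\section{Preliminaries}\label{S:prelim}

Throughout, $A$ is a C$^*$-algebra. An $A$-bimodule is a complex vector space with commuting bilinear left and right actions of $A$. It carries no norm unless it is called a Banach bimodule. Ideals are two-sided, and need not be closed.

Let $X$ be an $A$-bimodule. We write $L^n(A,X)$ for the space of $n$-linear maps from $A^{(n)}=A\times\cdots\times A$ into $X$, and we put $L^0(A,X)=X$. The coboundary of $T\in L^n(A,X)$ is
\begin{align*}
\delta T(a_0,\ldots,a_n)={}&a_0T(a_1,\ldots,a_n)+\sum_{j=1}^n(-1)^jT(a_0,\ldots,a_{j-1}a_j,\ldots,a_n)\\
&+(-1)^{n+1}T(a_0,\ldots,a_{n-1})a_n .
\end{align*}
The space of \emph{$n$-cocycles} is $Z^n(A,X)=\{T:\delta T=0\}$. When $X$ is a Banach bimodule, $B^n(A,X)$ and $\Zc^n(A,X)$ denote the bounded elements of $L^n(A,X)$ and $Z^n(A,X)$, and $\Hc^{n+1}(A,X)=\Zc^{n+1}(A,X)/\delta B^n(A,X)$.

We write $U=A^\sharp=A\oplus\C1$ for the unitization with its C$^*$-norm. A new unit is adjoined even when $A$ is unital. If $u=a+\lambda$ with $a\in A$ and $\lambda\in\C$, then $|\lambda|\leq\|u\|$ and $\|a\|\leq2\|u\|$. Every $A$-bimodule is a unital $U$-bimodule. A multilinear map on $U$ is \emph{normalized} if it vanishes whenever one of its arguments is a scalar. Each $T\in L^n(A,X)$ has a unique normalized extension to $U^{(n)}$, and taking this extension commutes with $\delta$. We denote the extension again by $T$, but $\|T\|$ always means the norm on $A^{(n)}$.

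We use the following known facts.

\smallskip
(F1) Every C$^*$-algebra $B$ has a smallest dense ideal, the Pedersen ideal $\Ped(B)$. It is self-adjoint, and it contains the hereditary C$^*$-subalgebra generated by any finite subset of it \cite[5.6.1, 5.6.2]{P}.

(F2) For $b\in U$, put $e=(b^*b)^{1/4}$ and $y=\lim_k b(e+1/k)^{-1}$. By functional calculus the limit exists, $b=ye$, and $\|y\|\|e\|=\|b\|$. If $bc=0$, then $ec=0$.

(F3) Let $\varphi$ be a bounded bilinear map from $U\times U$ into a normed space. If $\|\varphi(u,v)\|\leq\varepsilon\|u\|\|v\|$ whenever $uv=0$, then $\|\varphi(a,1)-\varphi(1,a)\|\leq8\varepsilon\|a\|$ for all $a\in U$ \cite[Theorem 1.1]{AEGV}.

(F4) Every derivation from a C$^*$-algebra into a Banach bimodule is bounded \cite{Ri}.

(F5) A unital nuclear C$^*$-algebra $D$ has an approximate diagonal of bound one \cite{H}. That is, there is a net of finite sums $m=\sum_i p_i\otimes q_i\in D\otimes D$ with $\sum_i\|p_i\|\|q_i\|\leq1$ such that $\sum_ip_iq_i\to1$, and $am-ma\to0$ in the projective norm for each $a\in D$.

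\smallskip
The last three facts are needed only in Section \ref{S:distance}.

\section{$n$-hyperlocal maps and values of coboundaries}\label{S:hyperlocal}

\begin{defn}[\cite{Sa}]
Let $X$ be an $A$-bimodule, let $n\in\N$, and let $T\in L^n(A,X)$.\\
(i) $T$ is a \emph{local $n$-cocycle} if, for every $\tilde a\in A^{(n)}$, there is $S\in Z^n(A,X)$ with $S(\tilde a)=T(\tilde a)$.\\
(ii) $T$ is \emph{$n$-hyperlocal on $U$} if $u_0T(u_1,\ldots,u_n)u_{n+1}=0$ whenever $u_0,\ldots,u_{n+1}\in U$ satisfy $u_0u_1=\cdots=u_nu_{n+1}=0$.
\end{defn}

Since all the maps are normalized, the condition in (i) is unchanged if $\tilde a$ ranges over $U^{(n)}$. If $S$ is an $n$-cocycle and the $u_j$ are as in (ii), then $0=\delta S(u_0,\ldots,u_n)u_{n+1}=u_0S(u_1,\ldots,u_n)u_{n+1}$. Hence every local $n$-cocycle is $n$-hyperlocal on $U$.

In the algebraic tensor product $U\otimes U$, put
\[
W=\lin\{u\otimes v: uv=0\},\qquad \partial a=a\otimes1-1\otimes a\quad(a\in U).
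\]
For the actions $a(u\otimes v)b=au\otimes vb$, the space $W$ is a sub-bimodule and $\partial$ is a derivation. Given $T\in L^n(A,X)$, define an $(n+1)$-linear map $\Phi_T$ on $U\otimes U$ by
\[
\Phi_T(u_0\otimes v_0,\ldots,u_n\otimes v_n)=u_0\,T(v_0u_1,v_1u_2,\ldots,v_{n-1}u_n)\,v_n .
\]
The identity in the next proposition is a form of the familiar correspondence between normalized cochains and non-commutative differential forms; see \cite{CQ}.

\begin{prop}\label{P:identity}
Let $X$ be an $A$-bimodule, let $n\in\N$, and let $T\in L^n(A,X)$.\\
{\rm(i)} $\delta T(a_0,\ldots,a_n)=\Phi_T(\partial a_0,\ldots,\partial a_n)$ for all $a_0,\ldots,a_n\in U$.\\
{\rm(ii)} If $T$ is $n$-hyperlocal on $U$, then $\Phi_T$ vanishes on $W^{(n+1)}$.
\end{prop}

\begin{proof}
(i) Expand the right-hand side, choosing either $a_j\otimes1$ or $-1\otimes a_j$ in the $j$-th place. If a choice of the first kind is immediately followed by one of the second kind, then an argument of $T$ is $1$ and the term vanishes. So, for each $k=0,\ldots,n+1$, just one term remains: the one with the second choice in the first $k$ places and the first choice in the others. These terms are $a_0T(a_1,\ldots,a_n)$ for $k=0$, then $(-1)^kT(a_0,\ldots,a_{k-1}a_k,\ldots,a_n)$ for $1\leq k\leq n$, and finally $(-1)^{n+1}T(a_0,\ldots,a_{n-1})a_n$.

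(ii) If $u_jv_j=0$ for all $j$, then any two consecutive terms of the sequence $u_0,\,v_0u_1,\ldots,v_{n-1}u_n,\,v_n$ have product zero.
\end{proof}

We next examine how much the values of a local $n$-cocycle are restricted. Let $n\geq2$. Call $g\in L^{n-1}(A,X)$ \emph{elementary} if
\[
g(u_1,\ldots,u_{n-1})=\omega_1(u_1)\cdots\omega_{n-1}(u_{n-1})\,x,
\]
where $x\in X$ and the $\omega_i\in U^*$ vanish at $1$. For a linear functional $\xi$ on $X$ and $u\in U$, we put $(\xi u)(x)=\xi(ux)$ and $(u\xi)(x)=\xi(xu)$.

\begin{lem}\label{L:tuples}
Let $n\geq2$, let $a_1,\ldots,a_n\in U\setminus\C1$, and let $\xi$ be a non-zero linear functional on $X$. Suppose that $\xi(\delta g(a_1,\ldots,a_n))=0$ for every elementary $g$. Then one of the following holds.\\
{\rm(a)} There are $\lambda_1,\ldots,\lambda_n\in\C$ such that the elements $b_j=a_j-\lambda_j$ satisfy
\[
\xi b_1=0,\qquad b_1b_2=\cdots=b_{n-1}b_n=0,\qquad b_n\xi=0 .
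\]
{\rm(b)} The elements $a_1^2,a_2,\ldots,a_n$ all belong to $\lin\{1,a_1\}$.
\end{lem}

\begin{proof}
Let $X'$ be the algebraic dual of $X$, and write $\bar u$ for the class of $u$ in $\bar U=U/\C1$. Elementary maps act as linear functionals on $X'\otimes\bar U^{\otimes(n-1)}$, and they separate its points. So the hypothesis says that
\begin{equation}\label{E:cycle}
\begin{split}
\xi a_1\otimes\bar a_2\otimes\cdots\otimes\bar a_n
&+\sum_{j=1}^{n-1}(-1)^j\,\xi\otimes\bar a_1\otimes\cdots\otimes\overline{a_ja_{j+1}}\otimes\cdots\otimes\bar a_n\\
&+(-1)^n\,a_n\xi\otimes\bar a_1\otimes\cdots\otimes\bar a_{n-1}=0 .
\end{split}
\end{equation}
Since $\delta g$ is normalized, the hypothesis persists if we replace any $a_j$ with $\alpha a_j+\beta$, where $\alpha\neq0$. Hence so does \eqref{E:cycle}.

First suppose that $\xi a_1=\lambda_1\xi$, and put $b_1=a_1-\lambda_1$. Assume that, for some $j<n$, we have replaced $a_1,\ldots,a_j$ with $b_1,\ldots,b_j$ such that $\xi b_1=0$ and $b_ib_{i+1}=0$ for $i<j$. In \eqref{E:cycle}, the terms before the one containing $\overline{b_ja_{j+1}}$ vanish. The terms after it have $\bar b_j$ as their $j$-th factor from $\bar U$. Passing to the quotient of this factor by $\C\bar b_j$ gives $\overline{b_ja_{j+1}}\in\C\bar b_j$. Thus $b_j(a_{j+1}-\lambda_{j+1})=\nu1$ for some scalars $\lambda_{j+1}$ and $\nu$. Multiplying on the left by $b_{j-1}$, or by $\xi$ if $j=1$, shows that $\nu=0$. We put $b_{j+1}=a_{j+1}-\lambda_{j+1}$ and continue. Once $b_n$ has been found, only the last term of \eqref{E:cycle} is left, and so $b_n\xi=0$. This is (a).

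Now suppose that $\xi a_1\notin\C\xi$. Pass to the quotient of $X'$ by $\C\xi$. Only the first and last terms of \eqref{E:cycle} survive, and the first is non-zero. Hence $\bar a_{j+1}\in\C\bar a_j$ for all $j<n$, and we may assume that every $a_j$ equals $a_1$. Returning to \eqref{E:cycle}, we pass to the quotient of the first factor $\bar U$ by $\C\bar a_1$. Only the term with $j=1$ survives, so $a_1^2\in\lin\{1,a_1\}$. This is (b).
\end{proof}

\begin{cor}\label{C:local}
Let $n\geq2$, let $\psi\in L^{n-2}(A,X)$, and let $\varphi$ be a normalized bilinear form on $U$ such that $\varphi(u,v)=0$ whenever $uv=0$. Then
\[
T(a_1,\ldots,a_n)=\varphi(a_1,a_2)\,\psi(a_3,\ldots,a_n)
\]
is a local $n$-cocycle. In fact, at each point $T$ agrees with the coboundary of a finite sum of elementary maps.
\end{cor}

\begin{proof}
Suppose that $T(a_1,\ldots,a_n)\neq0$. Then no $a_j$ is a scalar, and $(a_1-\lambda)(a_2-\mu)\neq0$ for all $\lambda,\mu\in\C$. This excludes alternative (a) of Lemma \ref{L:tuples}. It excludes (b) as well, because a quadratic polynomial splits over $\C$. So no non-zero functional annihilates all the vectors $\delta g(a_1,\ldots,a_n)$ with $g$ elementary. These vectors therefore span $X$.
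\end{proof}

\section{Singular characters}\label{S:singular}

\begin{defn}
A character $\chi$ of $U=A^\sharp$ is \emph{singular} if $\ker\chi$ has a proper dense ideal, that is, if $\Ped(\ker\chi)\neq\ker\chi$. We put
\[
A_0=\{a\in A: a-\chi(a)\in\Ped(\ker\chi)\text{ for every character }\chi\text{ of }U\}.
\]
\end{defn}

The character with kernel $A$ is included here. The set $A_0$ is a $*$-subalgebra of $A$, and $A_0=A$ if and only if $U$ has no singular character.

Our aim in this section is to prove that $\partial a\in W$ for all $a\in A_0$. Elements with $\partial a\in W$ are called transferrable in \cite{GT}. Idempotents are the basic examples, and they underlie the theory of zero product determined algebras \cite{B}. We use square-zero elements in their place, much as in the study of Lie ideals of C$^*$-algebras \cite{Ro}. To our recollection, Gardella and Thiel have announced the case of Theorem \ref{T:W} in which $A$ is unital and has no characters, and we claim no novelty for that case.

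Let $M=(U\otimes U)/W$, and let $d\from U\to M$ be the derivation $da=\partial a+W$. If $uv=0$, then $u\,\partial v=-u\otimes v\in W$. Thus
\begin{equation}\label{E:dlocal}
uv=0\quad\text{implies}\quad u\,dv=0 .
\end{equation}
Let $\Qc$ be the set of all elements $g_1(h)\,a\,g_2(h)$, where $a\in U$, $h\in U$ is self-adjoint, and $g_1,g_2$ are real continuous functions with disjoint supports on the spectrum of $h$. Let $I$ be the linear span of all finite products of elements of $\Qc$.

\begin{lem}\label{L:ideal}
{\rm(i)} $I$ is an ideal of $U$.\\
{\rm(ii)} For all $x\in I$ and $a\in U$, we have $dx=0$ and $x\,da=0$.\\
{\rm(iii)} Every maximal left ideal of $U$ that contains $I$ is the kernel of a character.
\end{lem}

\begin{proof}
Let $x=g_1(h)ag_2(h)\in\Qc$. Choose real continuous functions $k_1,k_2$ with disjoint supports such that $k_i=1$ on a neighborhood of the support of $g_i$. Put $e=k_1(h)$ and $f=k_2(h)$. Then
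\[
ex=x=xf,\qquad ef=fe=0,\qquad x^2=0 .
\]

(i) For $u\in U$, we have
\[
ux=(1-k_2)(h)\,\bigl(ug_1(h)a\bigr)\,g_2(h)+(fue)\,x .
\]
The first term, $fue$ and $x$ all lie in $\Qc$. Hence $I$ is a left ideal. Since $\Qc$ is self-adjoint, $I$ is an ideal.

(ii) We have $(e+x)(f-x)=0$, so \eqref{E:dlocal} gives
\[
e\,df-e\,dx+x\,df-x\,dx=0 .
\]
Again by \eqref{E:dlocal}, $e\,df=0$, $x\,dx=0$ and $x\,df=-x\,d(1-f)=0$. Hence $e\,dx=0$. Also $(1-e)\,dx=0$, because $(1-e)x=0$. Thus $d$ vanishes on $\Qc$, and so on $I$. For $x\in I$ and $a\in U$, it follows from (i) that $x\,da=d(xa)-(dx)a=0$.

(iii) A maximal left ideal has the form $\{u:\omega(u^*u)=0\}$ for a pure state $\omega$. If it contains the ideal $I$, then the irreducible representation $\pi$ associated with $\omega$ vanishes on $I$. Suppose that $\dim\pi>1$. Then there is a self-adjoint $h$ such that the spectrum of $\pi(h)$ has at least two points. So there are $g_1,g_2$ with disjoint supports for which $\pi(g_1(h))$ and $\pi(g_2(h))$ are both non-zero. By irreducibility, $\pi(g_1(h)ag_2(h))\neq0$ for some $a$, which is a contradiction. Hence $\omega$ is a character, and the left ideal is its kernel.
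\end{proof}

\begin{thm}\label{T:W}
For every $a\in A_0$, we have $\partial a\in W$.
\end{thm}

\begin{proof}
Suppose that $da\neq0$. Then $L=\{u\in U:u\,da=0\}$ is a proper left ideal, and it contains $I$ by Lemma \ref{L:ideal}(ii). By Lemma \ref{L:ideal}(iii), $L\subseteq\ker\chi$ for some character $\chi$. Put
\[
I_\chi=\{x\in\ker\chi:\ uUx\subseteq I\text{ for some }u\in U\text{ with }\chi(u)=1\}.
\]
This set is stable under left and right multiplication by $U$. It is also stable under addition: if $u_1$ and $u_2$ serve for $x_1$ and $x_2$, then $u_1u_2$ serves for $x_1+x_2$. So $I_\chi$ is an ideal.

Let $h\in\ker\chi$ be self-adjoint, and let $g$ be a real continuous function that vanishes near $0$. Then $g(h)\in I_\chi$, since we may take $u=k(h)$, where $k(0)=1$ and $k$ is supported close to $0$. As $h$ is a limit of such elements $g(h)$, the ideal $I_\chi$ is dense in $\ker\chi$. It therefore contains $\Ped(\ker\chi)$, and in particular it contains $b=a-\chi(a)$. Thus $ub\in I$ for some $u$ with $\chi(u)=1$.

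Choose continuous functions $g$ and $k$ such that $g=0$ near $0$, $k(1)=1$ and $kg=k$. Put $w=g(u^*u)$ and $v=k(u^*u)$. Then $w\in Uu$, so $wb\in I$ and $d(wb)=0$. Moreover $v(1-w)=0$, so $v\,dw=0$ by \eqref{E:dlocal}. Consequently,
\[
0=v\,d(wb)=v\,(dw)\,b+vw\,db=v\,da .
\]
Hence $v\in L\subseteq\ker\chi$. This is impossible, since $\chi(v)=k(1)=1$.
\end{proof}

The next lemma provides the material for our counterexamples.

\begin{lem}\label{L:form}
Let $\chi$ be a character of $U$, and put $N=\ker\chi$ and $J=\Ped(N)$.\\
{\rm(i)} $J$ is an ideal of $U$, and each $u\in U\setminus N$ is invertible modulo $J$.\\
{\rm(ii)} If $b\in N\setminus J$ is self-adjoint, then $1,b,b^2,\ldots$ are linearly independent modulo $J$.\\
{\rm(iii)} If $f$ is a linear functional on $N$ that vanishes on $J$, then
\[
\varphi_f(u,v)=f\bigl((u-\chi(u))(v-\chi(v))\bigr)
\]
is a normalized bilinear form on $U$, and $\varphi_f(u,v)=0$ whenever $uv=0$.
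\end{lem}

\begin{proof}
(i) The first claim holds because $U=N+\C1$. For the second, choose $x\in J$ with $\|u-\chi(u)-x\|<|\chi(u)|$. Then $u-x$ is invertible.

(ii) By (i), a non-trivial linear relation would give $b^k\in J$ for some $k\geq1$. The hereditary C$^*$-subalgebra generated by $b^k$ contains $b$, so (F1) would give $b\in J$.

(iii) Let $uv=0$. If $\chi(u)\neq0$, then $v\in J$ by (i), and so $\varphi_f(u,v)=0$. The case $\chi(v)\neq0$ is symmetric. If $\chi(u)=\chi(v)=0$, then $\varphi_f(u,v)=f(uv)=0$.
\end{proof}

\section{C$^*$-algebras}\label{S:Cstar}

We first identify the part of an arbitrary C$^*$-algebra on which the cocycle identity is automatic.

\begin{thm}\label{T:A0}
Let $A$ be a C$^*$-algebra, let $X$ be an $A$-bimodule, and let $n\in\N$.\\
{\rm(i)} If $T\in L^n(A,X)$ is a local $n$-cocycle, or merely $n$-hyperlocal on $U$, then $\delta T$ vanishes on $A_0^{(n+1)}$.\\
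{\rm(ii)} Let $n\geq3$ and $X\neq0$. If $B$ is a $*$-subalgebra of $A$ that is not contained in $A_0$, then there is a local $n$-cocycle $T\in L^n(A,X)$ such that $\delta T$ does not vanish on $B^{(n+1)}$.
\end{thm}

\begin{proof}
(i) Combine Proposition \ref{P:identity} with Theorem \ref{T:W}.

(ii) There are a self-adjoint $a\in B$ and a character $\chi$ of $U$ such that $b=a-\chi(a)$ is not in $J=\Ped(\ker\chi)$. By Lemma \ref{L:form}(ii), we can choose linear functionals $f$ on $\ker\chi$ and $\omega$ on $U$ with
\[
f(J)=0,\quad f(b^2)=1,\qquad \omega(1)=\omega(b)=0,\quad\omega(b^2)=1 .
\]
Fix a non-zero $x\in X$, and put
\[
T(a_1,\ldots,a_n)=\varphi_f(a_1,a_2)\,\omega(a_3)\cdots\omega(a_n)\,x .
\]
By Lemma \ref{L:form}(iii) and Corollary \ref{C:local}, $T$ is a local $n$-cocycle. Evaluate $\delta T$ at the tuple consisting of four copies of $b$ followed by $n-3$ copies of $b^2$. The third argument of $T$ is $b$ in every term except the one in which the third and fourth entries are multiplied. Therefore
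\[
\delta T(b,b,b,b,b^2,\ldots,b^2)=-T(b,b,b^2,\ldots,b^2)=-x\neq0 .
\]
Since $b,b^2\in B+\C1$ and $\delta T$ is normalized, the result follows.
\end{proof}

We call an $A$-bimodule $X$ \emph{scalar} if there is a character $\chi$ of $U$ such that $ux=xu=\chi(u)x$ for all $u\in U$ and $x\in X$. The main result can now be stated.

\begin{thm}\label{T:main}
Let $A$ be a C$^*$-algebra.\\
{\rm(i)} Suppose that $A^\sharp$ has no singular character. Then, for every $n\in\N$ and every $A$-bimodule $X$, every local $n$-cocycle from $A^{(n)}$ into $X$ is an $n$-cocycle.\\
{\rm(ii)} Suppose that $A^\sharp$ has a singular character. Let $n\geq2$, and let $X$ be a non-zero $A$-bimodule, which is not scalar if $n=2$. Then there is a local $n$-cocycle from $A^{(n)}$ into $X$ that is not an $n$-cocycle.
\end{thm}

\begin{proof}
Part (i), and part (ii) for $n\geq3$, follow from Theorem \ref{T:A0} with $B=A$.

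Let $n=2$, and let $\chi$ be singular. Put $N=\ker\chi$ and $J=\Ped(N)$, and fix a self-adjoint $b\in N\setminus J$. For $x\in X$ and $f$ as in Lemma \ref{L:form}(iii), Corollary \ref{C:local} shows that $T=\varphi_f(\cdot,\cdot)\,x$ is a local $2$-cocycle. For $a,c\in N$, we have
\[
\delta T(a,b,c)=f(bc)\,ax-f(ab)\,xc .
\]
Since $X$ is not scalar, $NX\neq0$ or $XN\neq0$.

In the first case, choose $a\in N$ and $x\in X$ with $ax\neq0$. The elements $b^2$ and $b^3$ are linearly independent modulo $J$, so there is $c\in\{b,b^2\}$ with $bc\notin J+\C ab$. Choose $f$ vanishing on $J+\C ab$ with $f(bc)=1$. Then $\delta T(a,b,c)=ax\neq0$.

In the second case, choose $c\in N$ and $x\in X$ with $xc\neq0$, and then $a\in\{b,b^2\}$ with $ab\notin J+\C bc$. Choose $f$ vanishing on $J+\C bc$ with $f(ab)=1$. Then $\delta T(a,b,c)=-xc\neq0$.
\end{proof}

When $X$ is a Banach bimodule, Corollary \ref{C:local} shows that the maps constructed in (ii) agree at each point with the coboundary of a \emph{bounded} map. So the theorem is unchanged if the cocycles $S$ in the definition of a local $n$-cocycle are required to be bounded.

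We turn to the case excluded in (ii). An algebra $N$ is \emph{zero-product balanced} \cite{GT} if every bilinear form $\varphi$ on $N$ that vanishes on the pairs with product zero satisfies $\varphi(ab,c)=\varphi(a,bc)$ for all $a,b,c\in N$.

\begin{prop}\label{P:scalar}
Let $X$ be a non-zero scalar $A$-bimodule with character $\chi$. Then every local $2$-cocycle from $A^{(2)}$ into $X$ is a $2$-cocycle if and only if $\ker\chi$ is zero-product balanced.
\end{prop}

\begin{proof}
Normalized maps on $U$ correspond to maps on $N=\ker\chi$, and $N$ acts as zero on $X$. So the $2$-cocycles are the bilinear maps $S$ on $N$ with $S(ab,c)=S(a,bc)$. If $bc=0$, write $b=ye$ as in (F2), with $y,e\in N$. Then $S(b,c)=S(y,ec)=0$ for every $2$-cocycle $S$. If $bc\neq0$, then the $2$-cocycles $(u,v)\mapsto g(uv)$, with $g\from N\to X$ linear, take every value at $(b,c)$. Hence the local $2$-cocycles are exactly the bilinear maps on $N$ that vanish on the pairs with product zero. Composing with linear functionals on $X$ gives the result.
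\end{proof}

The exception really occurs. Let $H$ be an infinite-dimensional Hilbert space. The only character of $K(H)^\sharp$ is singular, because the finite-rank operators are dense. However, $K(H)\cong M_2(K(H))$ is zero-product balanced by \cite[Section 3]{GT}.

Let us say that $A$ has \emph{property} (L) if the conclusion of Theorem \ref{T:main}(i) holds. The bimodule $A$ is not scalar when $\dim A>1$. So, for any fixed $n\geq2$, property (L) is equivalent to the assertion that all local $n$-cocycles from $A^{(n)}$ into $A$ itself are $n$-cocycles.

\begin{cor}\label{C:examples}
{\rm(i)} Every unital C$^*$-algebra without characters has property {\rm(L)}.\\
{\rm(ii)} A simple C$^*$-algebra has property {\rm(L)} if and only if it is algebraically simple.\\
{\rm(iii)} No C$^*$-algebra with infinitely many characters has property {\rm(L)}.\\
{\rm(iv)} A von Neumann algebra has property {\rm(L)} if and only if its abelian central summand is finite-dimensional.\\
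{\rm(v)} For a finitely generated group $G$, the full C$^*$-algebra $C^*(G)$ has property {\rm(L)} if and only if $G/[G,G]$ is finite.
\end{cor}

\begin{proof}
(i), (ii) If $A$ has no characters, then the only character of $U$ has kernel $A$. A unital C$^*$-algebra has no proper dense ideal, and in a simple C$^*$-algebra every non-zero ideal is dense. The case $A=\C$ is trivial.

(iii) The character space $\Omega$ of $U$ is infinite and compact, and the Gelfand map $U\to C(\Omega)$ is surjective. Choose $g\in C(\Omega)$ and $t_k\in\Omega$ such that the numbers $g(t_k)$ are distinct, and let $\chi$ be a cluster point of $(t_k)$. Then $g-g(\chi)$ vanishes at $\chi$ but on no neighborhood of $\chi$. So the elements of $U$ whose Gelfand transforms vanish near $\chi$ form a proper dense ideal of $\ker\chi$.

(iv) The complement of the abelian summand has no characters. So, if the abelian summand is finite-dimensional, then the kernel of each character of $U$ is unital. Otherwise (iii) applies.

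(v) If $G/[G,G]$ is infinite, then (iii) applies. Suppose that it is finite, and put $A=C^*(G)$. As $U\cong A\oplus\C$, it suffices to show that the kernel $N$ in $A$ of each character $\chi$ of $A$ equals $J=\Ped(N)$. After applying the automorphism $s\mapsto\chi(s)^{-1}s$ $(s\in G)$, we may assume that $\chi$ is the trivial character.

Let $F$ be a finite generating set of $G$, and let $\mathfrak a=\sum_{s\in F}\C G\,(s-1)$ be the augmentation ideal of $\C G$. It is dense in $N$. Since $\mathfrak a/\mathfrak a^2\cong(G/[G,G])\otimes_{\mathbb Z}\C=0$, we have $\mathfrak a=\sum_{s\in F}\mathfrak a\,(s-1)$. Hence the left ideal $L$ of $A/J$ generated by the elements $s-1$ $(s\in F)$ satisfies $L=(N/J)L$. As in Lemma \ref{L:form}(i), $A/J$ is a local ring with radical $N/J$. Nakayama's lemma gives $L=0$, that is, $s-1\in J$ for all $s\in F$. These elements generate $N$ as a closed left ideal, and hence as a hereditary C$^*$-subalgebra. By (F1), $N=J$.
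\end{proof}

\section{The local distance and hyperreflexivity}\label{S:distance}

In this section, $X$ is a Banach $A$-bimodule. After an equivalent renorming, we may assume that $X$ is contractive, that is, $\|ax\|$ and $\|xa\|$ are at most $\|a\|\|x\|$ for $a\in A$. An element $u\in U$ then acts on either side with norm at most $3\|u\|$. For $T\in L^n(A,X)$, put
\[
\rho(T)=\sup_{\|a_1\|,\ldots,\|a_n\|\leq1}\ \inf_{S\in Z^n(A,X)}\|T(a_1,\ldots,a_n)-S(a_1,\ldots,a_n)\|\in[0,\infty].
\]
Define $\dist_r(T)$ in the same way, with $\Zc^n(A,X)$ in place of $Z^n(A,X)$. Then $\rho(T)\leq\dist_r(T)$, and $\rho(T)=0$ for every local $n$-cocycle $T$. Following \cite{SS1}, we call $\Zc^n(A,X)$ \emph{hyperreflexive} if there is a constant $C$ such that $\dist(T,\Zc^n(A,X))\leq C\dist_r(T)$ for all $T\in B^n(A,X)$.

We need the standard coinduced module. Let $E$ be the space of bounded operators from $A\oplus^1\C$ into $X$, with the actions $(aF)(u)=aF(u)$ and $(Fa)(u)=F(au)$. It is a contractive Banach $A$-bimodule. We regard $X$ as a closed sub-bimodule of $E$ through the isometry that sends $x$ to $u\mapsto xu$. Then $PF=F(1)$ defines a contractive linear projection of $E$ onto $X$.

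\begin{lem}\label{L:coinduced}
For every $R\in\Zc^{n+1}(A,X)$, there is $S\in B^n(A,E)$ with $\delta S=R$.
\end{lem}

\begin{proof}
Put $S(a_1,\ldots,a_n)(u)=(-1)^{n+1}R(a_1,\ldots,a_n,u)$. The equation $\delta R(a_0,\ldots,a_n,u)=0$ says precisely that $\delta S(a_0,\ldots,a_n)(u)=R(a_0,\ldots,a_n)u$.
\end{proof}

For bounded $T$, with $\dist_r$ in place of $\rho$ and a different constant, part (i) of the next theorem is due to Samei and Soltani Farsani \cite{SS1,SS2}. We have not tried to optimize the constants.

\begin{thm}\label{T:estimates}
Let $A$ be a C$^*$-algebra, let $X$ be a contractive Banach $A$-bimodule, let $n\in\N$, and let $T\in L^n(A,X)$.\\
{\rm(i)} If $\delta T$ is bounded, or if $A^\sharp$ has no singular character, then
\[
\|\delta T\|\leq72\cdot16^n\,\rho(T).
\]
{\rm(ii)} If $n\geq2$ and $T$ is bounded, then
\[
\dist_r(T)\leq2\cdot4^n\,\|\delta T\|.
\]
\end{thm}

\begin{proof}
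(i) We may assume that $\rho(T)<\infty$. Let $u_j,v_j$ be contractions in $U$ with $u_jv_j=0$. By Proposition \ref{P:identity}(ii), the value $\Phi_T(u_0\otimes v_0,\ldots,u_n\otimes v_n)$ does not change when an $n$-cocycle is subtracted from $T$. Hence
\begin{equation}\label{E:bound}
\|\Phi_T(u_0\otimes v_0,\ldots,u_n\otimes v_n)\|\leq9\cdot2^n\rho(T).
\end{equation}

First let $T$ be bounded. We apply (F3) to the $n+1$ places of $\Phi_T$ one after another. Each application replaces $u_j\otimes v_j$ with $\partial a_j$ at the cost of a factor $8\|a_j\|$. By Proposition \ref{P:identity}(i), we obtain $\|\delta T\|\leq8^{n+1}\cdot9\cdot2^n\rho(T)$, as required.

Next let $\delta T$ be bounded. By Lemma \ref{L:coinduced}, $\delta T=\delta S$ for some $S\in B^n(A,E)$. As $S-T$ is an $E$-valued $n$-cocycle, the quantity $\rho(S)$, computed in $E$, is at most $\rho(T)$. So the estimate follows from the first case applied to $S$.

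Finally, suppose that $U$ has no singular character. Let $p$ be the gauge on $W$ of the absolutely convex hull of
\[
\{u\otimes v: uv=0,\ \|u\|\leq1,\ \|v\|\leq1\}.
\]
It dominates the projective norm, so it is a norm, and it makes $W$ a normed $U$-bimodule. By Theorem \ref{T:W}, $\partial$ is a derivation from $U$ into $W$. Applying (F4) to the completion of $(W,p)$, we find $\kappa$ with $p(\partial a)\leq\kappa\|a\|$ for all $a$. Now \eqref{E:bound} and Proposition \ref{P:identity}(i) give $\|\delta T\|\leq9\cdot2^n\kappa^{n+1}\rho(T)<\infty$, and the second case applies.

(ii) Let $\tilde a=(a_1,\ldots,a_n)$ be a tuple of non-zero contractions in $A$. Let $\xi\in X^*$ have norm one and satisfy $\xi(S(\tilde a))=0$ for all $S\in\Zc^n(A,X)$. By the Hahn--Banach theorem, it suffices to prove that $|\xi(T(\tilde a))|\leq2\cdot4^n\|\delta T\|$. Elementary maps are bounded, so Lemma \ref{L:tuples} applies.

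Suppose that (a) holds. Each $b_j$ is a divisor of zero, so $|\lambda_j|\leq1$ and $\|b_j\|\leq2$. Write $b_1=ye$ as in (F2). Then $eb_2=0$, and $\xi y=0$ by the continuity of $\xi$. Since also $b_n\xi=0$ and $b_jb_{j+1}=0$, only one term survives in the following coboundary:
\[
\xi\bigl(\delta T(y,e,b_2,\ldots,b_n)\bigr)=-\xi\bigl(T(b_1,\ldots,b_n)\bigr)=-\xi(T(\tilde a)).
\]
The left-hand side has modulus at most $2^{n+1}\|\delta T\|\,\|b_1\|\cdots\|b_n\|\leq2\cdot4^n\|\delta T\|$.

Suppose that (b) holds, and let $D$ be the C$^*$-algebra generated by $1$ and $a_1$. For a suitable $\lambda\in\C$, the element $s=a_1-\lambda$ has a scalar square. Then $s^*s+ss^*$ commutes with $s$, so it is central in $D$. The image of $D$ in any irreducible representation is therefore spanned by the images of $1,s,s^*,s^*s$. Hence $D$ is of type I, and so it is nuclear. For $m=\sum_ip_i\otimes q_i$ in the net given by (F5), define $g_m\in B^{n-1}(A,X)$ by
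\[
g_m(u_1,\ldots,u_{n-1})=\sum_ip_iT(q_i,u_1,\ldots,u_{n-1}).
\]
Expanding both coboundaries gives
\begin{multline*}
\delta g_m(\tilde a)+\sum_ip_i\,\delta T(q_i,a_1,\ldots,a_n)\\
=\sum_ip_iq_i\,T(\tilde a)+\sum_i\bigl[a_1p_iT(q_i,a_2,\ldots,a_n)-p_iT(q_ia_1,a_2,\ldots,a_n)\bigr].
\end{multline*}
The right-hand side converges to $T(\tilde a)$. On the left, $\xi$ annihilates the first term, and the second has norm at most $6\|\delta T\|$. Thus $|\xi(T(\tilde a))|\leq6\|\delta T\|$.
\end{proof}

By Theorem \ref{T:main}(ii), the estimate in (i) fails for some $T$ and $X$, in every degree $n\geq2$, as soon as $A^\sharp$ has a singular character. Taking $\rho(T)=0$ in (i), we obtain the following extension of the main theorem of \cite{Sa}, valid for all C$^*$-algebras.

\begin{cor}\label{C:bounded}
Let $A$ be a C$^*$-algebra, let $X$ be a Banach $A$-bimodule, and let $n\in\N$. A local $n$-cocycle $T$ from $A^{(n)}$ into $X$ is an $n$-cocycle if and only if $\delta T$ is bounded.
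\end{cor}

We close by characterizing hyperreflexivity. The ``if'' part of (i) below is the theorem of \cite{SS1}.

\begin{cor}\label{C:hyper}
Let $A$ be a C$^*$-algebra, and let $n\geq2$.\\
{\rm(i)} For a Banach $A$-bimodule $X$, the space $\Zc^n(A,X)$ is hyperreflexive if and only if $\Hc^{n+1}(A,X)$ is a Banach space.\\
{\rm(ii)} The space $\Zc^n(A,X)$ is hyperreflexive for every Banach $A$-bimodule $X$ if and only if $\Hc^{n+1}(A,X)=0$ for every Banach $A$-bimodule $X$.
\end{cor}

\begin{proof}
(i) By Theorem \ref{T:estimates}, $\dist_r(T)$ and $\|\delta T\|$ are equivalent seminorms on $B^n(A,X)$. So hyperreflexivity amounts to an estimate $\dist(T,\Zc^n(A,X))\leq C\|\delta T\|$. Such an estimate holds if and only if $\delta B^n(A,X)$ is closed.

(ii) Sufficiency follows from (i). For necessity, fix $X$. For $k\in\N$, let $E_k$ be $E$ with the equivalent norm $\|F\|_k=\|F\|+k\dist(F,X)$. Each $E_k$ is a contractive Banach bimodule that contains $X$ isometrically. Let $Y$ be the $c_0$-direct sum of the $E_k$. By (i), $\delta B^n(A,Y)$ is closed. Hence there is $\kappa$ such that each of its elements $R$ has a preimage of norm at most $\kappa\|R\|$. Fix $k\geq4(n+2)\kappa$.

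Let $R\in\Zc^{n+1}(A,X)$, and regard it as taking values in the $k$-th summand of $Y$. It is a coboundary there, by Lemma \ref{L:coinduced}. Projecting a preimage onto this summand, we obtain $S\in B^n(A,E_k)$ with $\delta S=R$ and $\|S\|_k\leq\kappa\|R\|$. Then $PS\in B^n(A,X)$ has norm at most $\kappa\|R\|$. Since $\|F-PF\|\leq2\dist(F,X)\leq2\|F\|_k/k$ for $F\in E$, we have
\[
\|R-\delta(PS)\|=\|\delta(S-PS)\|\leq\frac{2(n+2)\kappa}{k}\,\|R\|\leq\frac12\|R\| .
\]
The map $R-\delta(PS)$ again belongs to $\Zc^{n+1}(A,X)$. Repeating the argument and summing the resulting geometrically convergent series shows that $R\in\delta B^n(A,X)$.
\end{proof}

\begin{rem}
W.~Moran \cite{M} showed that there is a compact space $\Omega$ for which the Banach algebra $C(\Omega)$ has infinite global dimension. For this algebra and each $n$, some Banach bimodule has non-zero cohomology in degree $n+1$. By Corollary \ref{C:hyper}(ii), the spaces $\Zc^n(A,X)$ can therefore fail to be hyperreflexive in every degree $n\geq2$, even for commutative $A$.
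\end{rem}

\end{document}
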